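\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}

\title[Collapsing relational width from scratch]{Collapsing relational width from scratch:\\ a short proof for finite and infinite templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mottet, Nagy, Pinsker, and Wrona bounded the relational width of first-order reducts of finitely bounded homogeneous structures with canonical pseudo-WNU polymorphisms of all arities $n\geq 3$. Their theorem both contains and relies on Barto's collapse of the bounded width hierarchy for finite templates. We give a short proof of the full theorem, the finite case included, which invokes no earlier result on constraint satisfaction or on the structure of finite algebras. All the algebra it needs comes from three lemmas about a single weak near-unanimity operation.
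\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{constraint satisfaction problem} (CSP) asks whether finitely many variables can be given values that meet a list of constraints. The admissible constraints are determined by a fixed relational structure, the \emph{template}. A basic way to attack an instance is to compare its constraints on small sets of variables and to discard the local assignments on which they disagree. A template has \emph{bounded width} if this process refutes every unsatisfiable instance, and its \emph{relational width} records how large the sets have to be.

For finite templates, the reach of this method is governed by the symmetries of the template, its \emph{polymorphisms}. Barto and Kozik~\cite{BK14}, and independently Bulatov~\cite{Bulatov}, characterised the finite templates of bounded width: they are those with \emph{weak near-unanimity} (WNU) polymorphisms of all arities $n\geq 3$. For such templates, relational width $(2,3)$ always suffices. This is Barto's \emph{collapse of the bounded width hierarchy}~\cite{Barto}.

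Many natural problems, such as digraph acyclicity, can only be expressed with an infinite template. Mottet, Nagy, Pinsker, and Wrona~\cite{MNPW} extended the collapse to a large class of infinite templates whose polymorphisms are \emph{canonical}, that is, act on the orbits of an automorphism group. They translate an instance into a finite-domain instance and then apply Barto's theorem. Nearly all of the difficulty lies in that last step, and it cannot be bypassed, since Barto's theorem is a special case of their result. A simpler proof of the infinite-domain theorem therefore has to simplify the finite one as well.

\subsection{Results}\label{subsect:results}

We give a short and self-contained proof of the main theorem of~\cite{MNPW}. The notions involved are defined in Section~\ref{sect:prelims}.

\begin{theorem}[{\cite[Theorem~1.1]{MNPW}}]\label{thm:main}
Suppose that $\rel B$ is $\omega$-categorical, $k$-homogeneous, and $\ell$-bounded, where $k,\ell\geq 1$, and that $\rel A$ is a first-order reduct of $\rel B$.
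\begin{enumerate}
\item If for every $n\geq 3$ some $n$-ary $\Aut(\rel B)$-canonical polymorphism of $\rel A$ is a pseudo-WNU operation modulo $\overline{\Aut(\rel B)}$, then the relational width of $\rel A$ is at most $(2k,\max(3k,\ell))$.
\item If for every $n\geq 1$ some $n$-ary $\Aut(\rel B)$-canonical polymorphism of $\rel A$ is pseudo-totally symmetric modulo $\overline{\Aut(\rel B)}$, then the relational width of $\rel A$ is at most $(k,\max(k+1,\ell))$ for $k>1$, and $(1,1)$ for $k=1$.
\end{enumerate}
\end{theorem}

Barto's theorem is the case of item~(1) in which $\rel B$ is finite, every singleton is a relation of $\rel B$, and $(k,\ell)=(1,2)$.

Following Barto and Kozik, we shrink the domains of an instance step by step while maintaining a connectivity condition. Two things make the argument short.

Firstly, we work throughout with one WNU operation, whose arity is divisible by the factorial of the domain size. Its identities are used directly, and only twice: to enlarge a row of a binary relation (Lemma~\ref{lem:line}), and to rule out a Latin square (Lemma~\ref{lem:full}). These two computations take the place of the theories of Taylor, abelian, and congruence meet-semidistributive algebras. Nor do we need to classify subalgebras into types and study how the types interact.

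Secondly, we treat an instance as a diagram of surjections on its incidence graph, so that each constraint is a domain in its own right. The arity of the constraints then plays no role, and one proposition constructs the smaller instance and verifies its consistency in all cases (Proposition~\ref{prop:shrink}). The orbits of an infinite template already form such a diagram. No core or auxiliary single-sorted template has to be built.

\subsection{Related results}

The closest earlier work is that of Barto and Kozik~\cite{BK14} and Barto~\cite{Barto}, and the plan of our proof is theirs. In particular, we take from~\cite{BK14} Prague instances, the division according to whether absorption is present, the choice of a terminal component of subsets, and the use of a pointed operation whose arguments are changed one at a time. Pointed operations are studied further in~\cite{BKS}.

Other routes to the finite theorem include Kozik's singleton consistency~\cite{Kozik}, Zhuk's strong subalgebras~\cite{Zhuk21}, and the stable subalgebras in Brady's notes~\cite{Brady}; see also Bodirsky's course notes~\cite{Bodirsky}. They also apply to weaker notions of consistency, which we do not consider, but each rests on a substantial structure theory of finite algebras.

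Our three algebraic lemmas have known ancestors. Lemma~\ref{lem:line} is a form of Zhuk's observation that centres absorb~\cite{Zhuk20,Zhuk21}. Lemma~\ref{lem:binary} is a case of the Absorption Theorem~\cite{BK12}, and we prove it by the familiar induction on common neighbours~\cite{Zhuk21,Brady}. The passage to a Latin square in Lemma~\ref{lem:full} can be found in~\cite{BBBKZ}. The computation that ends that lemma resembles Zhuk's description of WNU operations on abelian groups~\cite{Zhuk21}, but requires no group. Our contribution is to reduce these arguments to the few steps that the theorem needs, and to join them to a shrinking step that is indifferent to arities.

The idea of using orbits as values comes from Bodirsky and Mottet~\cite{BM} and from~\cite{MNPW}, and Lemma~\ref{lem:patch} corresponds to the lifting lemma of the latter. The argument for totally symmetric operations is the classical one~\cite{FV,DP}. We do not revisit the results of~\cite{MNPW} on unary structures and MMSNP.

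\subsection{Organisation of the article}

Section~\ref{sect:prelims} fixes the terminology. Section~\ref{sect:pointers} contains the algebra. In Section~\ref{sect:diagrams} we use it to shrink diagrams and obtain the collapse in the finite. Theorem~\ref{thm:main} is derived in Section~\ref{sect:collapse}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Structures and model-theoretic notions}

Let $\rel B$ be an at most countable relational structure with domain $B$. For a finite set $U$, the group $\Aut(\rel B)$ acts on the maps $U\to B$ by composition. We write $\cO(U)$ for the set of orbits of this action. For $K\subseteq U$, restriction induces a map $\cO(U)\to\cO(K)$. The structure $\rel B$ is
\begin{itemize}
\item \emph{$\omega$-categorical} if all the sets $\cO(U)$ are finite;
\item \emph{homogeneous} if any two embeddings of a finite structure into $\rel B$ lie in the same orbit;
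\item \emph{$k$-homogeneous} if it is homogeneous, and two maps $U\to B$ lie in the same orbit whenever their restrictions to each set of size at most $k$ do;
\item \emph{$\ell$-bounded} if a finite structure embeds into $\rel B$ as soon as its substructures of size at most $\ell$ do.
\end{itemize}
Homogeneity is left implicit in the definition of $k$-homogeneity in~\cite{MNPW}. It is used there to turn an embedding into a solution, and Example~\ref{ex:homogeneity} shows that it cannot be omitted.

A \emph{first-order reduct} of $\rel B$ is a structure $\rel A$ on $B$ whose relations are first-order definable in $\rel B$ without parameters. These relations are unions of orbits.

\subsection{Polymorphisms and identities}\label{subsect:pol}

A \emph{polymorphism} of $\rel A$ is a homomorphism $f\colon\rel A^n\to\rel A$. It is \emph{$\Aut(\rel B)$-canonical} if, for all finite $U$ and all $g_1,\dots,g_n\colon U\to B$, the orbit of $f(g_1,\dots,g_n)$ is determined by the orbits of $g_1,\dots,g_n$. In this case $f$ induces an operation on each $\cO(U)$, and these operations commute with restriction.

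An operation $w$ is a \emph{WNU operation} if it satisfies the identities
\[w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).\]
It is \emph{totally symmetric} if its value depends only on the set of its arguments, and \emph{idempotent} if $w(x,\dots,x)=x$.

Let $\overline{\Aut(\rel B)}$ be the set of maps $B\to B$ that agree on each finite set with some automorphism. An operation on $B$ is \emph{pseudo-WNU}, or \emph{pseudo-totally symmetric}, \emph{modulo $\overline{\Aut(\rel B)}$} if each of the respective identities holds after suitable members of $\overline{\Aut(\rel B)}$ are applied to its two sides. Such maps preserve orbits. Hence a canonical operation of this kind induces a WNU, respectively totally symmetric, operation on every $\cO(U)$.

\subsection{Algebras and relations}

For $R\subseteq A\times A'$ and $S\subseteq A$, we write $S+R$ for the image of $S$ under $R$, and $R(a)$ for $\{a\}+R$. Relations are composed from left to right. A subset of a product is \emph{full} if it is the whole product, and \emph{subdirect} if it projects onto every factor.

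Given $n\geq 3$, by an \emph{algebra} we mean a finite non-empty set with an idempotent WNU operation $w$ of arity $n$. A \emph{term} is a composition of $w$ and variables; all terms are idempotent. We write $S\leq A$ if $S$ is a \emph{subalgebra} of $A$, i.e., a non-empty subset closed under $w$. Singletons are subalgebras. Consequently, any non-empty relation obtained from subalgebras of products by conjunction, projection, or fixing the values of some coordinates is again a subalgebra.

A \emph{congruence} of $A$ is an equivalence relation that is a subalgebra of $A^2$, and $A$ is \emph{simple} if it has exactly two congruences. A subalgebra $S$ \emph{absorbs} $A$ if some term takes a value in $S$ whenever at most one of its arguments lies outside $S$. We call $A$ \emph{absorption-free} if no proper subalgebra absorbs it. Quotients inherit this property, since the preimage of an absorbing subalgebra absorbs.

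\subsection{CSP, minimality, relational width}

An \emph{instance} $\cI$ of $\Csp(\rel A)$ consists of a finite set $V$ of variables and finitely many \emph{constraints}. A constraint is a set $C\subseteq B^U$ with a non-empty \emph{scope} $U\subseteq V$, definable in $\rel A$ from atomic formulas by conjunction and existential quantification. All we use is that $C$ is then a union of orbits and is preserved by the polymorphisms of $\rel A$. A \emph{solution} is a map $V\to B$ whose restriction to the scope of each constraint belongs to that constraint.

The instance is \emph{non-trivial} if no constraint is empty. It is \emph{$(i,j)$-minimal} if each set of at most $j$ variables lies in some scope, and any two constraints have the same projection onto each set of at most $i$ variables that lies in both scopes. The \emph{relational width} of $\rel A$ is \emph{at most $(i,j)$} if all non-trivial $(i,j)$-minimal instances of $\Csp(\rel A)$ have solutions.

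\section{A Pointing Lemma for a Single WNU Operation}\label{sect:pointers}

The following object is all that the later sections need from algebra.

\begin{definition}\label{def:pointer}
Let $\cF$ be a set of algebras and $A\in\cF$. A \emph{pointer} on $A$, relative to $\cF$, consists of a term $t$ of some arity $m$, a proper subalgebra $S_0$ of $A$, and non-empty sets $S_1,\dots,S_m\subseteq A$, such that:
\begin{itemize}
\item[(P1)] $t(a_1,\dots,a_m)\in S_0$ whenever $a_1,\dots,a_m\in A$ and $a_i\in S_i$ for all but at most one $i$;
\item[(P2)] if $A'\in\cF$, if $R\leq A\times A'$ is subdirect, and if $S_0+R=A'$, then $S_i+R=A'$ for all $i$.
\end{itemize}
\end{definition}

A proper absorbing subalgebra $S_0$ gives a pointer with $S_0=S_1=\dots=S_m$. To find a pointer when there is no absorption, we show that relations on absorption-free algebras tend to be full.

\begin{lemma}\label{lem:line}
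Let $A_1,\dots,A_r$ be absorption-free, where $r\geq 2$, and let $R\leq A_1\times\dots\times A_r$ have full projections onto any $r-1$ coordinates. If $R$ contains a \emph{line} $\{a_1\}\times\dots\times\{a_{r-1}\}\times A_r$, then $R$ is full.
\end{lemma}

\begin{proof}
Suppose first that $r=2$. The set $Z:=\{a\in A_1\mid R(a)=A_2\}$ is non-empty, and it suffices to show that it absorbs $A_1$. For all $z_1,\dots,z_n\in A_1$ we have
\begin{equation}\label{eq:rows}
R(w(z_1,\dots,z_n))\supseteq w(R(z_1),\dots,R(z_n)),
\end{equation}
so $Z$ is a subalgebra.

Assume that $z_i\notin Z$ and that all other $z_j$ lie in $Z$. Then $S:=R(z_i)$ is a proper subalgebra of $A_2$. Write $x*y:=w(x,\dots,x,y)$. The right-hand side of~\eqref{eq:rows} contains $S$. It also contains $y*s$ and $s*y$ for all $s\in S$ and $y\in A_2$, because the WNU identities allow us to put the exceptional argument in position $i$ or in any other position. One of these elements lies outside $S$, as otherwise $*$ would witness that $S$ absorbs $A_2$. Hence
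\[|R(w(z_1,\dots,z_n))|>|R(z_i)|.\]
Now let $t_0$ be a variable, and let $t_{j+1}$ be $w$ applied to $n$ copies of $t_j$ with disjoint variables. By induction on $j$, if at most one argument of $t_j$ lies outside $Z$, then its value $a$ satisfies $a\in Z$ or $|R(a)|>j$. For $j=|A_2|$ the second option is impossible, so $Z$ absorbs $A_1$.

For $r>2$, fix the values of all coordinates except the $i$-th and the last, where $i<r$. What remains of $R$ is a subdirect subalgebra of $A_i\times A_r$. By the binary case, if $R$ contains the line over $(a_1,\dots,a_{r-1})$, then it contains the line over every tuple obtained by changing $a_i$. Changing one entry at a time, we obtain all lines.
\end{proof}

\begin{lemma}\label{lem:binary}
If $P$ is simple and absorption-free, then every subdirect $R\leq P^2$ is full or is the graph of a permutation.
\end{lemma}

\begin{proof}
We first show that a subdirect $R\leq P^2$ is full whenever $R\circ R^{-1}$ is. For $r\geq 2$, let
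\[Q_r:=\{(a_1,\dots,a_r)\mid R(a_1)\cap\dots\cap R(a_r)\neq\emptyset\}\leq P^r.\]
The relation $Q_2=R\circ R^{-1}$ is full. If $r\geq 3$ and $Q_{r-1}$ is full, then $Q_r$ contains all tuples with a repeated entry. It therefore has full projections onto any $r-1$ coordinates and contains a line $\{a\}^{r-1}\times P$, so it is full by Lemma~\ref{lem:line}. Taking $r=|P|$, we find an element common to all the sets $R(a)$. Thus $R^{-1}$ contains a line and is full, again by Lemma~\ref{lem:line}.

Now let $R\leq P^2$ be any subdirect relation. Then $T:=R\circ R^{-1}\leq P^2$ is reflexive and symmetric, so for large $j$ its power $T^{2^j}$ is a congruence. If this congruence is equality, then the non-empty sets $R(a)$ are pairwise disjoint, and $R$ is the graph of a permutation. Otherwise it is full, and the first paragraph shows in turn that $T^{2^{j-1}},\dots,T^2,T$, and $R$ are full.
\end{proof}

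\begin{lemma}\label{lem:full}
Let $P$ be simple and absorption-free, and suppose that $|P|!$ divides $n$. If $r\geq 2$ and $R\leq P^r$ has full projections onto any two coordinates, then $R$ is full.
\end{lemma}

\begin{proof}
Take a counterexample with $r$ minimal. Then $r\geq 3$, and the projections of $R$ onto any $r-1$ coordinates are full. Fixing the values of all but two coordinates thus leaves a subdirect subalgebra of $P^2$. It is not full, since by Lemma~\ref{lem:line} the relation $R$ contains no line in any direction. By Lemma~\ref{lem:binary}, it is the graph of a permutation.

Fixing the values of all but three coordinates therefore leaves the graph of a binary operation $x\cdot y$ on $P$ that is bijective in each argument. Since this graph is a subalgebra,
\[w(x_1,\dots,x_n)\cdot w(y_1,\dots,y_n)=w(x_1\cdot y_1,\dots,x_n\cdot y_n).\]
Pick $a\neq b$ in $P$, choose $c$ with $a\cdot c=b\cdot a$, and set $d:=w(a,\dots,a,c)$. For $0\leq j\leq n$, let $u_j:=w(b,\dots,b,a,\dots,a)$, with $j$ entries equal to $b$. For $j<n$ we may write $d$ with $c$ in position $j+1$, and we obtain
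\begin{align*}
u_{j+1}\cdot a&=w(\underbrace{b\cdot a,\dots,b\cdot a}_{j},\;b\cdot a,\;a\cdot a,\dots,a\cdot a)\\
&=w(\underbrace{b\cdot a,\dots,b\cdot a}_{j},\;a\cdot c,\;a\cdot a,\dots,a\cdot a)=u_j\cdot d.
\end{align*}
Hence $u_{j+1}=\tau(u_j)$, where $\tau$ is the permutation of $P$ defined by $\tau(x)\cdot a=x\cdot d$. As $|P|!$ divides $n$, the power $\tau^n$ is the identity. So $b=u_n=u_0=a$, a contradiction.
\end{proof}

\begin{proposition}[Pointing lemma]\label{prop:pointer}
Let $\cF$ be a set of algebras containing some $A$ such that $|A|\geq 2$ and $|A|!$ divides $n$. Then some member of $\cF$ has a pointer relative to $\cF$.
\end{proposition}

\begin{proof}
As noted after Definition~\ref{def:pointer}, we may assume that all members of $\cF$ are absorption-free. Let $\varphi\colon A\to P$ be the quotient map by a maximal proper congruence. Then $P$ satisfies the hypotheses of Lemma~\ref{lem:full}.

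Let $(c_1,\dots,c_m)$ list every element of $P$ three times. Let $H\subseteq P^m$ consist of the tuples that differ from this list in at most one position. The restrictions to $H$ of the $m$-ary term operations of $P$ form a subalgebra $Q\leq P^H$.

For distinct $h,h'\in H$, the projection of $Q$ onto the coordinates $h,h'$ contains all the pairs $(h_i,h'_i)$. One of these pairs is off the diagonal. Every diagonal pair $(c,c)$ occurs as well, since one of the three copies of $c$ is unchanged in both $h$ and $h'$. This projection is thus full by Lemma~\ref{lem:binary}, and so $Q$ is full by Lemma~\ref{lem:full}. In particular, some term $t$ takes a constant value $c_0$ on $H$.

Put $S_i:=\varphi^{-1}(c_i)$ for $0\leq i\leq m$. Then $S_0$ is a proper subalgebra of $A$, and (P1) holds. Given $A'$ and $R$ as in (P2), the relation $R':=\{(\varphi(a),a')\mid(a,a')\in R\}$ is a subdirect subalgebra of $P\times A'$ with $R'(c_i)=S_i+R$. It contains the line $\{c_0\}\times A'$, so it is full by Lemma~\ref{lem:line}. This proves (P2).
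\end{proof}

\section{Shrinking Diagrams of Surjections}\label{sect:diagrams}

\subsection{Prague diagrams}

A \emph{diagram} $\cD$ consists of a finite bipartite graph with \emph{upper} and \emph{lower} vertices, a finite non-empty set $D_v$ for each vertex $v$, and a surjection $\pi_{cx}\colon D_c\to D_x$ for each edge $cx$, where $c$ is upper and $x$ is lower. A \emph{solution} is a choice of elements $a_v\in D_v$ with $\pi_{cx}(a_c)=a_x$ for all edges. A \emph{subdiagram} is a choice of non-empty subsets $D'_v\subseteq D_v$ with $\pi_{cx}(D'_c)=D'_x$ for all edges. The diagram is \emph{algebraic} if the sets $D_v$ are algebras and the maps $\pi_{cx}$ are homomorphisms.

A \emph{lift} of a walk $p=(v_0,\dots,v_s)$ is a sequence $(a_0,\dots,a_s)$ with $a_j\in D_{v_j}$ such that, at every step, the element at the lower vertex is the image of the element at the upper vertex. We write $[p]$ for the set of pairs $(a_0,a_s)$ arising from lifts, and $S+p$ for $S+[p]$. The relation $[p]$ is subdirect in $D_{v_0}\times D_{v_s}$, and it is a subalgebra if $\cD$ is algebraic. For concatenated walks we have $[pq]=[p]\circ[q]$.

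\begin{definition}
Let $p$ be a closed walk at $v$. For $a,b\in D_v$, write $a\sim_p b$ if $(a,b)\in[q]$ for some closed walk $q$ at $v$ that uses only edges of $p$, in either direction. This is an equivalence relation containing all powers of $[p]$. We call $p$ \emph{mixing} if ${\sim_p}=[p]^r$ for some $r\geq 1$. A diagram is \emph{Prague} if all its closed walks are mixing.
\end{definition}

Whether a closed walk is mixing does not depend on its starting point. Indeed, suppose that ${\sim_{q'q}}=[q'q]^r$, and let $a\sim_{qq'}b$. Choose $a',b'$ with $(a,a')\in[q]$ and $(b',b)\in[q']$. Then $a'\sim_{q'q}b'$, and therefore $(a,b)\in[q]\circ[q'q]^r\circ[q']=[qq']^{r+1}$.

We call a diagram \emph{$(2,3)$-minimal} if any three lower vertices, not necessarily distinct, have a common neighbour, and if for all lower $x,y$ the relation $R_{xy}:=[(x,c,y)]$ is the same for all common neighbours $c$.

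\begin{lemma}\label{lem:prague}
Every $(2,3)$-minimal diagram is Prague.
\end{lemma}

\begin{proof}
The relation $R_{xx}$ is equality, and a common neighbour of $x,y,z$ shows that $R_{xz}\subseteq R_{xy}\circ R_{yz}$. By induction on the length, $R_{xy}\subseteq[q]$ for every walk $q$ from $x$ to $y$.

Walks of length zero are mixing, so it suffices to consider a closed walk $p$ at a lower vertex $x$. The relation $[p]$ contains $R_{xx}$, so its powers increase. We only have to show that $[q]$ lies in one of them for each closed walk $q$ at $x$ of positive length along the edges of $p$.

Let $x=x_0,x_1,\dots,x_s=x$ be the lower vertices of $q$, in order. For each $0<j<s$, cut the walk $p^s$ at an occurrence of $x_j$ in the $j$-th copy of $p$. The resulting pieces lead from $x_0$ to $x_1$, from $x_1$ to $x_2$, and so on. Hence
\[[q]=R_{x_0x_1}\circ\dots\circ R_{x_{s-1}x_s}\subseteq[p]^s.\qedhere\]
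\end{proof}

\subsection{The shrinking step}

\begin{proposition}\label{prop:shrink}
Let $\cD$ be an algebraic Prague diagram. If some $D_v$ has a pointer relative to the set of algebras of $\cD$, then $\cD$ has a proper subdiagram that is algebraic and Prague.
\end{proposition}

\begin{proof}
Let $t,S_0,\dots,S_m$ be the pointer. We first spread it over the diagram. A \emph{state at $u$} is a tuple $(u;S_0+p,\dots,S_m+p)$, where $p$ is a walk from $v$ to $u$ with $S_0+p\neq D_u$. The walk of length zero gives a state. We say that a state $(u;T_0,\dots,T_m)$ \emph{leads to} every state of the form $(u';T_0+q,\dots,T_m+q)$, where $q$ is a walk from $u$ to $u'$. This is a preorder on a finite set. Let $\Sigma$ be a terminal class of it, so that the states in $\Sigma$ lead to each other and to no other state.

There is at most one state in $\Sigma$ at each vertex $u$. For if $(u;T_0,\dots,T_m)$ and $(u;T'_0,\dots,T'_m)$ are in $\Sigma$, then there are closed walks $q,q'$ at $u$ with $T'_i=T_i+q$ and $T_i=T'_i+q'$ for all $i$. Since $qq'$ is mixing, $[q]\subseteq[qq']^r$ for some $r$. So $T'_i\subseteq T_i+(qq')^r=T_i$, and equality follows by symmetry.

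Let $W$ be the set of vertices at which $\Sigma$ has a state. For $u\in W$, denote this state by $(u;D^0_u,\dots,D^m_u)$. For $u\notin W$, put $D^i_u:=D_u$ for all $i$. For every edge $cx$, every vertex $u$, and all $0\leq i\leq m$, the following hold.
\begin{enumerate}
\item[(a)] If $x\in W$, then $c\in W$ and $D^i_c=\pi_{cx}^{-1}(D^i_x)$.
\item[(b)] If $x\notin W$, then $\pi_{cx}(D^i_c)=D_x$.
\item[(c)] If $b_1,\dots,b_m\in D_u$ and $b_j\in D^j_u$ for all but at most one $j$, then $t(b_1,\dots,b_m)\in D^0_u$.
\end{enumerate}
For (a), the preimage of a proper subset under a surjection is proper. The step from $x$ to $c$ therefore leads to a state, and this state is in $\Sigma$. Statement (b) is clear if $c\notin W$. If $c\in W$, then $\pi_{cx}(D^0_c)=D_x$, as otherwise $\Sigma$ would have a state at $x$; now apply (P2) to a walk defining the state at $c$, extended by the step to $x$.

Statement (c) is clear if $u\notin W$. Otherwise, let $p$ define the state at $u$. Choose $a_j$ with $(a_j,b_j)\in[p]$, taking $a_j\in S_j$ whenever $b_j\in D^j_u$. Then $t(a_1,\dots,a_m)\in S_0$ by (P1), and as $[p]$ is a subalgebra, $t(b_1,\dots,b_m)\in S_0+p=D^0_u$.

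By (a) and (b), for each $i$ the sets $D^i_u$ form a subdiagram $\cD^i$. The subdiagram $\cD^0$ is proper and algebraic. It remains to show that every closed walk $p$ is mixing in $\cD^0$.

Suppose first that $p$ stays in $W$. By (a), a lift of any walk along the edges of $p$ that starts in $\cD^0$ remains in $\cD^0$. So $\sim_p$ and the relations $[p]^r$ of $\cD^0$ are the restrictions of those of $\cD$, and $p$ is mixing in $\cD^0$.

Otherwise we may assume that $p$ starts at a vertex $u\notin W$. Let $E$ be the equivalence relation $\sim_p$ of $\cD$, and choose $r$ with $E=[p^r]$. Let $R_i$ be the relation $[p^r]$ computed in $\cD^i$. Then $R_i\subseteq E$, and $R_i$ is subdirect in $D_u\times D_u$ because $D^i_u=D_u$. Applying $t$ entrywise to $m$ lifts of $p^r$ and using (c), we see that
\begin{equation}\label{eq:switch}
t(R_1,\dots,R_{j-1},E,R_{j+1},\dots,R_m)\subseteq R_0\qquad\text{for all }1\leq j\leq m.
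\end{equation}
Let $(a,b)\in E$. For each $1\leq i\leq m$, take $i-1$ steps in $R_i$ forwards from $a$, and $m-i$ steps in $R_i$ backwards from $b$. The two elements reached are $E$-equivalent. This gives a sequence
\[a=a^i_0,\ a^i_1,\ \dots,\ a^i_m=b\]
whose $i$-th step is in $E$ and whose other steps are in $R_i$. By~\eqref{eq:switch}, all steps of the sequence $\bigl(t(a^1_j,\dots,a^m_j)\bigr)_{0\leq j\leq m}$ are in $R_0$, and by idempotence it runs from $a$ to $b$. Thus $E\subseteq R_0^m$. Since $E$ contains the relation $\sim_p$ of $\cD^0$, the walk $p$ is mixing in $\cD^0$.
\end{proof}

\subsection{The collapse in the finite}

We can now prove Barto's theorem, in the language of diagrams.

\begin{theorem}\label{thm:finite}
Let $\cD$ be a $(2,3)$-minimal diagram, and let $n\geq 3$ be divisible by $|D_x|!$ for every lower vertex $x$. Suppose that the sets $D_v$ carry $n$-ary WNU operations $w$, not necessarily idempotent, that commute with the maps $\pi_{cx}$. Then $\cD$ has a solution.
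\end{theorem}

\begin{proof}
Let $g(a):=w(a,\dots,a)$, and choose $r\geq 1$ such that $g^{2r}=g^r$ on every $D_v$. Since $g$ commutes with the maps $\pi_{cx}$, the sets $g^r(D_v)$ form a $(2,3)$-minimal subdiagram. The operation $g^{2r-1}\circ w$ is an idempotent WNU operation on each of these sets, so this subdiagram is algebraic. It is Prague by Lemma~\ref{lem:prague}.

Take an inclusion-minimal algebraic Prague subdiagram of it. By Propositions~\ref{prop:pointer} and~\ref{prop:shrink}, its sets at the lower vertices are singletons. Any choice of elements from its sets is then a solution.
\end{proof}

\section{Application: The Collapse for Infinite Templates}\label{sect:collapse}

Let $\rel A$, $\rel B$, $k$, and $\ell$ be as in Theorem~\ref{thm:main}, and put $d:=\max(k+1,\ell)$. The next lemma assembles locally compatible orbits into a single map.

\begin{lemma}\label{lem:patch}
Let $V$ be a finite set, and fix an orbit $o_K\in\cO(K)$ for every non-empty $K\subseteq V$ with $|K|\leq k$. For $U\subseteq V$, call $f\colon U\to B$ \emph{good} if $f|_K\in o_K$ for all such $K$ contained in $U$. If every subset of $V$ of size at most $d$ has a good map, then so does $V$.
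\end{lemma}

\begin{proof}
Restrictions of good maps are good, and by $k$-homogeneity any two good maps on the same set lie in the same orbit. We use induction on $|V|$.

Suppose that for some $x\neq y$ the good maps on $\{x,y\}$ are constant. Take a good map $h$ on $V\setminus\{y\}$, and extend it by $h(y):=h(x)$. Given $K$ with $y\in K$ and $|K|\leq k$, let $f$ be good on $K\cup\{x\}$. After composing $f$ with an automorphism, we may assume that it agrees with $h$ on $(K\cup\{x\})\setminus\{y\}$. Then it also agrees with $h$ at $y$, so $h|_K\in o_K$. Hence $h$ is good.

Otherwise all good maps are injective. Define a structure $\rel X$ on $V$ as follows. A tuple belongs to a relation of $\rel X$ if it has at most $d$ distinct entries and the good maps on its set of entries send it into the corresponding relation of $\rel B$. Every good map on a set of size at most $d$ then embeds the induced substructure of $\rel X$ into $\rel B$. By $\ell$-boundedness, there is an embedding $h\colon\rel X\to\rel B$. For $|K|\leq k$, the map $h|_K$ and a good map on $K$ are embeddings of the same finite structure, so they lie in the same orbit by homogeneity. Hence $h$ is good.
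\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cI$ be a non-trivial instance of $\Csp(\rel A)$ with variable set $V$, which is $(i,j)$-minimal for the pair $(i,j)$ in the item under consideration. We define a diagram $\cD$. Its upper vertices are the constraints of $\cI$, and its lower vertices are the non-empty sets $K\subseteq V$ with $|K|\leq k$. We join $C$ to $K$ if the scope of $C$ contains $K$.

Let $D_C$ be the set of orbits contained in $C$. Let $D_K$ be the set of orbits contained in the projection onto $K$ of a neighbour of $K$. By minimality, a neighbour exists and its choice is irrelevant. These sets are finite and non-empty, and restriction gives surjections $\pi_{CK}\colon D_C\to D_K$. By Section~\ref{subsect:pol}, every canonical polymorphism of $\rel A$ induces operations on them that commute with the surjections.

In the situation of item~(1), the diagram $\cD$ is $(2,3)$-minimal. Indeed, any three lower vertices involve at most $3k$ variables and so have a common neighbour. Moreover, $[(K,C,K')]$ is determined by the projection of $C$ onto $K\cup K'$, which does not depend on $C$ since $|K\cup K'|\leq 2k$. Let $N$ be the number of orbits of $k$-tuples of $\rel B$, so that $|D_K|\leq N$ for all $K$. A canonical pseudo-WNU polymorphism of arity $3\cdot N!$ induces the operations required in Theorem~\ref{thm:finite}. Hence $\cD$ has a solution.

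In the situation of item~(2), choose $n\geq|D_v|$ for all vertices $v$. Let $s$ denote the totally symmetric operations induced by a canonical pseudo-totally symmetric polymorphism of arity $n$. Let $o_v$ be the value of $s$ on an $n$-tuple that lists all elements of $D_v$, with repetitions allowed. The map $\pi_{CK}$ sends such a list for $D_C$ to such a list for $D_K$, so $\pi_{CK}(o_C)=o_K$. Again $\cD$ has a solution.

In either case, let $(o_v)$ be a solution of $\cD$. Suppose that $k=1$. For every automorphism $\alpha$ and every $a\in B$, the pairs $(a,a)$ and $(a,\alpha(a))$ lie in the same orbit by $1$-homogeneity, so $\alpha$ is the identity. Each orbit then consists of a single map, and the maps in the orbits $o_{\{x\}}$ together form a solution of $\cI$.

Suppose that $k>1$. Then $j\geq d$, so every set of at most $d$ variables lies in the scope of some constraint $C$. The members of $o_C$ are good in the sense of Lemma~\ref{lem:patch}, and so are their restrictions. The lemma yields a good map $h\colon V\to B$. For a constraint $C$ with scope $U$, we have $h|_U\in o_C\subseteq C$ by $k$-homogeneity. So $h$ is a solution of $\cI$.
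\end{proof}

We close with the example announced in Section~\ref{sect:prelims}.

\begin{example}\label{ex:homogeneity}
Theorem~\ref{thm:main} fails if homogeneity is dropped from the definition of $k$-homogeneity. Let $\rel B$ be the disjoint union of the random graph and the universal homogeneous $K_7$-free graph $\rel H$. This structure is $\omega$-categorical, its orbits are determined by the orbits of pairs, and it is $2$-bounded because it embeds all finite graphs.

The vertices of $\rel H$ are those that lie in no $7$-clique. So the graph $\rel A$ on $B$ that retains only the edges of $\rel H$ is a first-order reduct of $\rel B$. Each power $\rel A^n$ is $K_7$-free and hence embeds into $\rel H$. For $n\geq 3$, such an embedding is a canonical polymorphism of $\rel A$, and it is pseudo-WNU by the homogeneity of $\rel H$ and compactness. Nevertheless, the instance on seven variables which requires any six of them to form a clique is non-trivial and $(4,6)$-minimal, and it has no solution.
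\end{example}

\end{document}
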